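# The exact order of $L_1$–$L_2$ equivalence on large subsets of bounded orthonormal systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delete $k\le n/2$ functions from an orthonormal system of $n$ functions bounded by $L$. How well can the $L_1$ and $L_2$ norms be made to agree on the span of the rest? We determine the worst-case answer up to absolute constants, for all $n$, $k$ and $L$. The upper bound strengthens a theorem of Burstein, Iosevich and Krause, and the lower bound holds for every choice of the deleted functions. For $k=n/2$ the answer is $L\sqrt{\log n\log\log n}$. In particular, the factor $\sqrt{\log\log n}$, which goes back to Bourgain and Talagrand, cannot be removed for general bounded systems.

## 1. Introduction

Let $\Phi=(\phi_i)_{i=1}^n$ be a real or complex orthonormal system on a probability space, with $\|\phi_i\|_\infty\le L$. For $I\subset[n]$ let $E_I=\operatorname{span}\{\phi_i:i\in I\}$, and put
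$$
R(\Phi,I)=\sup_{0\ne f\in E_I}\frac{\|f\|_2}{\|f\|_1},
\qquad
R(n,k,L)=\sup_\Phi\ \min_{|I|\ge n-k}R(\Phi,I).
$$
The letters $c,C$ denote positive absolute constants, and $\asymp$ denotes equivalence up to such constants.

### Previous results

Bourgain and Talagrand [T] obtained $R(\Phi,I)\le C\sqrt{\log n\log\log n}$ for a small fixed proportion $I$ of any set of characters. Guédon, Mendelson, Pajor and Tomczak-Jaegermann [GMPT] treated all bounded systems and all $k$. The best general upper bound is the recent theorem of Burstein, Iosevich and Krause [BIK3]:
$$
R(n,k,L)\le CM_k\sqrt{\log(e+M_k)},\qquad M_k=L\sqrt{\tfrac nk\log 2k}. \tag{1}
$$
They also split the system into two good parts of size $n/2+O(\sqrt n)$. They ask whether, for bounded $L$ and proportional $k$, the bound can be reduced to $C\sqrt{\log n}$.

Two lower bounds were known for arbitrary $I$. Bourgain showed that $c\sqrt{\log n}$ is necessary for proportional subsets of the Walsh system (see the appendix of [GMPT]). The Garnaev–Gluskin theorem [GG] gives $R(n,k,1)^2\ge c\min\{n,\frac nk\log\frac{en}k\}$. Błasiok, Lopatto, Luh, Marcinek and Rao [BLLMR] found a stronger obstruction for the Walsh system, but only for *random* $I$.

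### New results

Put
$$
q=4+\log\Big(\frac nk\log 2k\Big),\qquad \Psi=\Psi(n,k)=\frac nk\,q\,\log\Big(1+\frac kq\Big). \tag{2}
$$

**Theorem 1.** *For all $1\le k\le n/2$ and $L\ge1$,*
$$
cL\sqrt\Psi\le R(n,k,L)\le CL\sqrt\Psi .
$$
*Moreover, the following hold for every system $\Phi$ bounded by $L$.*

*(a) For $\gamma\ge1$, a uniformly random set $I$ of size $n-k$ satisfies $R(\Phi,I)\le C\gamma L\sqrt\Psi$ with probability at least $1-(1+k/q)^{-\gamma q}$.*

*(b) For $n\ge3$, there is a partition of $[n]$ into sets of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$, both satisfying $R(\Phi,\cdot)\le CL\sqrt{\log n\log\log n}$.*

Since $q\asymp\log(e+M_k/L)$, the upper bound implies (1). (For $k>n/2$, apply it with $\lfloor n/2\rfloor$.) It removes $L$ from the logarithm and replaces $\log 2k$ by $\log(1+k/q)$. For example, if $L=n^{1/4}$ and $k=n/2$, then (1) gives $CL\log n$, whereas the true order is $L\sqrt{\log n\log\log n}$. In the special case of $n$ unimodular functions on $n$ points of equal mass, this upper bound also follows from the restricted isometry theorem of [BIK2].

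The main contribution is the lower bound, and its hardest case is the proportional one. A *Hadamard system of size $n$* is an orthonormal system of $n$ functions with values $\pm1$ on $n$ points of equal mass.

**Theorem 2.** *Let $0<\alpha\le1/2$. For every sufficiently large power of two $n$ there is a Hadamard system $\Phi$ of size $n$ with the following property. Whenever $|I|\ge\alpha n$, the space $E_I$ contains a nonzero function whose support has measure at most $C_\alpha/(\log n\log\log n)$. Consequently*
$$
R(\Phi,I)\ge c_\alpha\sqrt{\log n\log\log n}\qquad\text{for every } I\text{ with }|I|\ge\alpha n .
$$

The consequence follows from $\|f\|_1\le\mu(\operatorname{supp}f)^{1/2}\|f\|_2$. Theorem 2 answers the question of [BIK3] in the negative. Our examples are twisted products of Walsh systems. We do not decide whether $\sqrt{\log\log n}$ is needed for systems of characters.

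## 2. The upper bound

We use the idea from [BIK1, BIK2, BIK3] of running one descent through all scales and counting its correction records. As in [BIK1], the potential lives in a smooth $L_q$ space. The update is the $p$-norm perceptron of [GLS]. The final passage from $L_p$ to $L_1$ follows [GMPT].

Write $\langle f,g\rangle=\int f\bar g$. In the next proposition, $q\ge2$ is arbitrary and $1/p+1/q=1$.

**Proposition 3.** *Let $\psi_1,\dots,\psi_n$ lie in the unit ball of $L_q$, let $1\le k\le n/2$, and let $u\ge0$. Let $S$ be a uniformly random $k$-subset of $[n]$. With probability at least $1-2e^{-u}$, every $f\in L_p$ with $\langle f,\psi_i\rangle=0$ for all $i\in S$ satisfies*
$$
\sum_{i=1}^n|\langle f,\psi_i\rangle|^2\le C\,\frac nk\Big(q\log\Big(1+\frac kq\Big)+u\Big)\|f\|_p^2 .
$$

*Proof.* Normalize so that $\|f\|_p\le1$, and put $a_i=\langle f,\psi_i\rangle$. Then $|a_i|\le1$, so the claim is trivial if $k\le eq$. Assume $k>eq$.

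Let $\nabla g=\|g\|_q^{2-q}|g|^{q-2}g$, with $\nabla0=0$. We use the standard smoothness inequality
$$
\tfrac12\|g+h\|_q^2\le\tfrac12\|g\|_q^2+\operatorname{Re}\langle\nabla g,h\rangle+\tfrac q2\|h\|_q^2. \tag{3}
$$
It holds because, by Hölder's inequality, the second derivative of $\theta\mapsto\frac12\|g+\theta h\|_q^2$ is at most $(q-1)\|h\|_q^2$.

*Step 1: encoding.* Fix $X\subset[n]$ with $|X|=2k$, and start from $g=0$. In round $j=1,2,\dots$ visit each $i\in X$ once, in increasing order, and compute $\hat a=\langle\nabla g,\psi_i\rangle$.

- If $|a_i-\hat a|\le2^{-j}$, record the symbol $0$.
- Otherwise choose a fourth root of unity $\zeta$ with $\operatorname{Re}\bar\zeta(a_i-\hat a)\ge2^{-j-1}$. Record $\zeta$ and replace $g$ by $g+\zeta2^{-j-1}\psi_i/q$. Call this a *correction*.

The potential $\frac12\|g\|_q^2-\operatorname{Re}\langle f,g\rangle$ starts at $0$ and is always at least $-\frac12$. By (3), a correction in round $j$ lowers it by at least $4^{-j}/(8q)$. If $d_j$ is the number of corrections in round $j$, then
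$$
\sum_{j\ge1}4^{-j}d_j\le4q. \tag{4}
$$

Let $B_j$ be the set of $i\in X$ for which, in round $j$, the symbol is $0$ and $|\hat a|>2^{-j}$. Then $a_i\neq0$ on $B_j$. If $i\in X$ and $2^{1-j}<|a_i|\le2^{2-j}$, then either $i\in B_j$ or there is a correction at $i$ in round $j$. Hence
$$
\sum_{i\in X}|a_i|^2\le16\sum_{j\ge1}4^{-j}(|B_j|+d_j). \tag{5}
$$

The procedure can be replayed from its symbols, without knowing $f$. Thus each word $w$ of length $2kj$ in our five symbols defines a set $B(w)\subset X$, and $B(w)=B_j$ when $w$ is the record of the first $j$ rounds.

*Step 2: a union bound.* Let $S$ be a uniformly random half of $X$. A fixed set $B\subset X$ misses $S$ with probability at most $2^{-|B|}$. If $|w|$ denotes the number of nonzero symbols of $w$, then
$$
\sum_{w\text{ of length }2kj}(q/k)^{|w|}=(1+4q/k)^{2kj}\le e^{8qj}.
$$
So, outside an event of probability at most $\sum_{j\geq1}e^{-j-u}\le e^{-u}$, for every $j$, every word $w$ of length $2kj$ with $B(w)\cap S=\emptyset$ satisfies
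$$
|B(w)|\log2\le|w|\log(k/q)+(8q+1)j+u .
$$
For the record of $f$ we have $|w|=d_1+\dots+d_j$, and (4) gives $\sum_j4^{-j}(d_1+\dots+d_j)\le6q$. By (5), outside the exceptional event every $f$ with $a_i=0$ on $S$ satisfies
$$
\sum_{i\in X}|a_i|^2\le\Lambda:=C\big(q\log(k/q)+u\big). \tag{6}
$$
We may assume $\Lambda\ge4$.

*Step 3: a ghost sample.* Choose a uniform $k$-set $S\subset[n]$, then a uniform $k$-set $S'\subset[n]\setminus S$, and let $X=S\cup S'$. Given $X$, the set $S$ is a uniform half of it.

Call $S$ *bad* if some $f$ with $\|f\|_p\le1$ has $a_i=0$ on $S$ and $\frac kn\sum_{i=1}^n|a_i|^2>2\Lambda$. For each bad $S$ fix such an $f$. Given $S$, the sum $\sum_{i\in S'}|a_i|^2$ has mean greater than $2\Lambda\ge8$. Its variance is at most its mean, because $|a_i|\le1$ and the events $i\in S'$ are negatively correlated. By Chebyshev's inequality it exceeds $\Lambda$ with probability at least $1/2$, and then (6) fails. Therefore $\mathbb P(S\text{ is bad})\le2e^{-u}$. ∎

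**Proof of the upper bounds in Theorem 1.** Take $q$ as in (2), so that $q\ge4$. Since $\|\phi_i\|_2=1$, we have $\|\phi_i\|_q\le L^{1-2/q}$. Apply Proposition 3 with
$$
\psi_i=\phi_i/L^{1-2/q},\qquad u=\gamma q\log(1+k/q)+\log2,\qquad I=[n]\setminus S .
$$
Let $f\in E_I$ with $\|f\|_1=1$, and put $x=\|f\|_2^2/L^2$. Hölder's inequality gives $\|f\|_p\le\|f\|_2^{2/q}$. On the event of the proposition, Parseval's identity therefore yields $x\le C\gamma\Psi x^{2/q}$. Since $\Psi\le qe^q\le e^{2q}$ and $2/(q-2)\le4/q\le1$,
$$
x\le(C\gamma\Psi)^{1+2/(q-2)}\le e^8C^2\gamma^2\Psi .
$$
This proves (a). For $\gamma=1$ the failure probability is less than $1/2$, so $R(n,k,L)\le CL\sqrt\Psi$.

For (b), take $k=\lfloor n/2\rfloor$ and a uniformly random pair of disjoint $k$-sets $S,S'$. With positive probability, both complements satisfy the bound in (a) with $\gamma=1$. Since $S\subset[n]\setminus S'$, the partition $\{S,[n]\setminus S\}$ works. ∎

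## 3. Flats and containers

Let $G=\mathbb F_2^r$ and $N=|G|$, and let $\chi_u(\omega)=(-1)^{u\cdot\omega}$ be the Walsh functions on $G$. A *$d$-flat* is an affine subspace of dimension $d$. We write $t=2^d$ for its size.

If $A=u_0+H$ is a $d$-flat, then $H^\perp$ has $t$ cosets, each of measure $1/t$, and
$$
\sum_{u\in A}\chi_u=t\chi_{u_0}1_{H^\perp},\qquad
\chi_{u_0}1_T\in\operatorname{span}\{\chi_u:u\in A\}\ \text{ for each coset $T$ of }H^\perp. \tag{7}
$$

Given that a uniformly random $d$-flat contains a fixed flat of size $w$, it contains any given further point with probability $(t-w)/(N-w)\le t/N$. Hence
$$
\mathbb P(\text{a random $d$-flat contains a given $i$-flat})\le(t/N)^{i+1}. \tag{8}
$$

The next lemma is the standard count of cubes.

**Lemma 4.** *A set of density $\rho$ in $G$ contains a proportion at least $\rho^t-t/N$ of all $d$-flats.*

*Proof.* Let $P_d$ be the probability that a uniformly random affine map $\mathbb F_2^d\to G$ has its image in the set. Then $P_0=\rho$. A random map on $\mathbb F_2^{d+1}$ consists of two maps on $\mathbb F_2^d$ with a common linear part and independent base points. So $P_{d+1}\ge P_d^2$ by Cauchy–Schwarz, and $P_d\ge\rho^t$. The map fails to be injective with probability at most $t/N$. Given injectivity, its image is a uniform $d$-flat. ∎

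We use the following form of the hypergraph container lemma.

**Theorem (Campos–Samotij [CS, Theorem A]).** *Let $\mathcal H$ be a $t$-uniform hypergraph on $N$ vertices, and let $0<p\le1/(8t^2)$. There is a family of vertex sets, called containers, indexed by distinct vertex sets of size at most $8t^2pN$, with these properties.*

- *Every set containing no edge of $\mathcal H$ lies in a container.*
- *For each container $Q$ there is a family $\mathcal G$ of sets of size at least $2$, with $\sum_{E\in\mathcal G}p^{|E|}\le p|Q|$, such that every edge of $\mathcal H$ inside $Q$ contains a member of $\mathcal G$.*

**Lemma 5.** *Let $t=2^d\ge2$, let $\kappa\ge128$ be an integer, and let $G=\mathbb F_2^{\kappa t}$ and $N=|G|$. Let $\mathcal A$ consist of a proportion at most $N^{-1/2}$ of the $d$-flats. Then there are at most $\exp(t^{-\kappa/32}N)$ sets, each of density at most $2^{-\kappa/4}$, such that every $U\subset G$ whose $d$-flats all belong to $\mathcal A$ lies in one of them.*

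*Proof.* Apply the theorem to the hypergraph of $d$-flats not in $\mathcal A$, with $p=t^{-\kappa/8}$. Put $\theta=8t^2p\le1$. The number of containers is at most
$$
(e/\theta)^{\theta N}\le\exp(2\sqrt\theta N)\le\exp(t^{4-\kappa/16}N)\le\exp(t^{-\kappa/32}N).
$$

Let $Q$ be a container, of density $\rho$, with its family $\mathcal G$. Suppose $E\in\mathcal G$ lies in some $d$-flat. Its affine span then has dimension $i$ with $1\le i\le d$. Since $|E|\le2^i$ and $d2^i\le it$, we have $p^{-|E|}\le N^{i/8}$. Also $t\le N^{1/8}$, so $t^{i+1}\le N^{i/4}$. By (8), the proportion of $d$-flats containing $E$ is at most
$$
N^{i/4-i-1}\le p^{|E|}N^{-5i/8-1}\le p^{|E|}N^{-3/2}.
$$
Summing over $\mathcal G$, the flats inside $Q$ that are not in $\mathcal A$ form a proportion at most $N^{-1/2}$ of all $d$-flats. Lemma 4 now gives $\rho^t\le3N^{-1/2}$. Thus $\rho\le\sqrt3\cdot2^{-\kappa/2}\le2^{-\kappa/4}$. ∎

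## 4. Proof of Theorem 2

Bourgain's lower bound comes from a flat of size about $\log n$ inside any dense set of Walsh functions. To gain a further factor $m\approx\log\log n$, we give each index $m$ different Walsh labels, one on each of $m$ pieces of the probability space. A flat of size $m$ in an auxiliary variable lets us localize to any one piece.

The price is that only a proportion $2^{-O(m)}$ of the indices remain usable. Proposition 6 shows that the freedom to choose among the $m$ labelings makes up for this. The twisted tensor products we use are a form of Diţă's construction of Hadamard matrices [D].

### 4.1. Parameters

Fix an integer $a\ge1$ with $2^{-a}\le\alpha/2$, and put
$$
\ell=2a+2,\qquad\kappa=32\ell,\qquad\lambda=2^{-\kappa/4}=2^{-8\ell}.
$$
The Margulis–Gabber–Galil graphs are $8$-regular multigraphs on any square number of vertices, and their nontrivial eigenvalues have modulus at most $5\sqrt2<8$ [HLW, Theorem 8.2]. Take a large even power of them. This gives a power of four $D=D(\alpha)$ such that every square number of vertices carries a $D$-regular multigraph whose transition operator has norm at most $\lambda$ on functions of mean zero.

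Let $m\ge2$ and $t=2^d$ be powers of two with
$$
t\ge(2^\ell D)^{2m}. \tag{9}
$$
Put
$$
K=2^{\ell m},\quad\varepsilon=K^{-2},\quad\Delta=D^{m-1},\quad
G=\mathbb F_2^{\kappa t},\quad G'=\mathbb F_2^{96\kappa t^2},\quad N=|G|,\quad N'=|G'|.
$$
Then
$$
(2\lambda)^{m-1}\le\frac\varepsilon2,\qquad
\frac{\varepsilon^2}{2m\Delta}\ge2mt^{-4},\qquad
t^4\le\sqrt N,\qquad
\varepsilon\Delta^{-mK}\ge3N^{-1/2}. \tag{10}
$$
The first inequality holds because $(2\lambda)^{m-1}\le2^{-(8\ell-1)m/2}\le K^{-3}$. The second follows from $t\ge K^2D^{2m}$ and $2m\le K$. The third follows from $\sqrt N\ge2^{64t}$. For the fourth, use in addition $\Delta^{mK}\le2^{mK\Delta}\le2^t$ and $3/\varepsilon\le2^t$.

### 4.2. The labelings

**Proposition 6.** *There are permutations $\pi_{h,x}$ of $G$, for $h\in[m]$ and $x\in G'$, with the following properties.*

*(i) As $(u,x)$ ranges over $G\times G'$, the tuple $\pi_x(u)=(\pi_{1,x}(u),\dots,\pi_{m,x}(u))$ takes at most $N\Delta^m$ values.*

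*(ii) Let $X\subset G'$ with $|X|\ge3N^{-1/2}N'$. For each $x\in X$ let $U_x\subset G$ with $|U_x|\ge\varepsilon N$. Then there are $h\in[m]$ and $d$-flats $A\subset G$ and $A'\subset X$ such that $A\subset\pi_{h,x}(U_x)$ for every $x\in A'$.*

*Proof.* *Step 1: the random model.* The number $N/\Delta$ is a power of four. Take a $D$-regular multigraph as above on $N/\Delta$ vertices, with transition operator $P$. It has $N$ walks with $m-1$ steps, and we identify these arbitrarily with the elements of $G$. Let $v_h(u)$ be the $h$-th vertex of the walk $u$. Each fiber of the map $v_h$ has $\Delta$ elements.

Let $\pi_{h,x}$ permute each fiber of $v_h$ uniformly at random, independently over all fibers, all $h$ and all $x$. For a given $u$ there are only $\Delta^m$ possible tuples $\pi_x(u)$, so (i) always holds.

*Step 2: one value of $x$.* Fix $x$, and fix sets $Q_1,\dots,Q_m\subset G$ of density at most $\lambda$. Let
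$$
Z=\#\{u\in G:\pi_{h,x}(u)\in Q_h\text{ for all }h\}.
$$
Let $g_h(v)\in[0,1]$ be the density of $Q_h$ in the fiber $v_h^{-1}(v)$. The mean of $g_h$ is at most $\lambda$. Let $M_h$ be multiplication by $\sqrt{g_h}$ on $L_2$ of the uniform probability measure on the vertices. Write $P$ as the averaging operator plus an operator of norm at most $\lambda$. This gives $\|M_hPM_{h+1}\|\le2\lambda$. The usual expander walk estimate follows:
$$
\frac{\mathbb EZ}N=\mathbb E_u\prod_{h=1}^mg_h(v_h(u))
=\big\langle\sqrt{g_1},(M_1PM_2)\cdots(M_{m-1}PM_m)\sqrt{g_m}\big\rangle
\le(2\lambda)^{m-1}\le\frac\varepsilon2 .
$$
The variable $Z$ depends on $mN/\Delta$ independent fiber permutations, and changing one of them changes $Z$ by at most $\Delta$. McDiarmid's bounded differences inequality and (10) give
$$
\mathbb P(Z\ge\varepsilon N)\le\exp\Big(-\frac{\varepsilon^2N}{2m\Delta}\Big)\le\exp(-2mt^{-4}N). \tag{11}
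$$

Now fix families $\mathcal A_1,\dots,\mathcal A_m$, each consisting of a proportion at most $N^{-1/2}$ of the $d$-flats of $G$. Say that $x$ is *exceptional* for these families if there is $U\subset G$ with $|U|\ge\varepsilon N$ such that, for every $h$, all $d$-flats in $\pi_{h,x}(U)$ belong to $\mathcal A_h$.

In that case each $\pi_{h,x}(U)$ lies in one of the sets $Q_h$ that Lemma 5 provides for $\mathcal A_h$, and $Z\ge\varepsilon N$ for this tuple $(Q_h)$. These sets have density at most $\lambda$, and there are at most $\exp(mt^{-4}N)$ such tuples. By (11) and (10),
$$
\mathbb P(x\text{ is exceptional for }\mathcal A_1,\dots,\mathcal A_m)\le\exp(-mt^{-4}N)\le e^{-\sqrt N}. \tag{12}
$$

*Step 3: all values of $x$.* Apply Lemma 5 to $G'$, with $96\kappa t$ in place of $\kappa$ and with $\mathcal A=\emptyset$. Since $t^{\kappa t}=N^d$, we obtain a family $\mathcal Q'$ of at most $\exp(N^{-3d}N')$ subsets of $G'$, each of density at most $N^{-24}$. Every subset of $G'$ containing no $d$-flat lies in a member of $\mathcal Q'$.

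An *array* is a choice of $Q'_{h,A}\in\mathcal Q'$ for each $h\in[m]$ and each $d$-flat $A\subset G$. There are at most $mN^{d+1}\le N^{3d}$ pairs $(h,A)$, and hence at most $e^{N'}$ arrays.

Fix an array, and put $\mathcal A_{h,x}=\{A:x\in Q'_{h,A}\}$. Call $x$ *heavy* if some $\mathcal A_{h,x}$ contains a proportion more than $N^{-1/2}$ of the $d$-flats of $G$. By Markov's inequality, the proportion of heavy $x$ is at most $mN^{-24}N^{1/2}\le N^{-1/2}$. Call $x$ *bad* if it is not heavy and is exceptional for $\mathcal A_{1,x},\dots,\mathcal A_{m,x}$.

For a fixed array, the families $\mathcal A_{h,x}$ are deterministic. So the events "$x$ is bad" are independent, and (12) applies to each. The probability that at least $2N^{-1/2}N'$ points are bad is therefore at most $2^{N'}e^{-2N'}$. Since $e^{N'}2^{N'}e^{-2N'}<1$, we can fix the permutations so that

$(*)$ for every array, fewer than $3N^{-1/2}N'$ points of $G'$ are heavy or bad.

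*Step 4: proof of (ii).* Suppose that (ii) fails for $X$ and $(U_x)$. Then none of the sets
$$
\{x\in X:A\subset\pi_{h,x}(U_x)\}
$$
contains a $d$-flat, so each lies in some $Q'_{h,A}\in\mathcal Q'$. Consider the resulting array. For every $x\in X$ and every $h$, all $d$-flats in $\pi_{h,x}(U_x)$ belong to $\mathcal A_{h,x}$. Thus every $x\in X$ is heavy or bad, which contradicts $(*)$. ∎

### 4.3. The system

Let $Y=\mathbb F_2^{(a+1)m}$. By Lemma 4, a subset of $Y$ of density at least $2^{-a}$ contains a proportion at least
$$
2^{-am}-m2^{-(a+1)m}\ge2^{-am-1}
$$
of the flats of size $m$. The probability that it contains none of $K$ independent random flats of size $m$ is at most $\exp(-K2^{-am-1})\le e^{-|Y|}$. There are only $2^{|Y|}$ subsets. So we can fix flats $F_1,\dots,F_K\subset Y$ of size $m$ such that
$$
\text{every subset of $Y$ of density at least $\alpha/2$ contains some }F_i. \tag{13}
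$$

Write $F_i=y_i+H_i$. Number the cosets of $H_i^\perp$ by $1,\dots,m$, and let $h_i(\eta)$ be the number of the coset containing $\eta\in Y$.

Both the index set and the probability space will be $Y\times G^K\times G'$. For an index $(y,u,x)$ and a point $(\eta,\omega,\xi)$, define
$$
\phi_{y,u,x}(\eta,\omega,\xi)=\chi_y(\eta)\,\chi_x(\xi)\prod_{i=1}^K\chi_{\pi_{h_i(\eta),x}(u_i)}(\omega_i). \tag{14}
$$

This is a Hadamard system. Indeed, for fixed $\eta$ the map $(u,x)\mapsto\big((\pi_{h_i(\eta),x}(u_i))_i,\,x\big)$ is a bijection of $G^K\times G'$. So the average of $\phi_{y,u,x}\phi_{y',u',x'}$ over $(\omega,\xi)$ vanishes unless $(u,x)=(u',x')$. In that case the product equals $\chi_y(\eta)\chi_{y'}(\eta)$, whose average vanishes unless $y=y'$.

The size $n_0$ of the system is a power of two, and
$$
\log_2n_0=(a+1)m+K\kappa t+96\kappa t^2\le98\kappa t^2. \tag{15}
$$

**Proposition 7.** *If $|I|\ge\alpha n_0$, then $E_I$ contains a function whose support has measure exactly $1/(mt^2)$.*

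*Proof.* For a proportion at least $\alpha/2$ of the pairs $(u,x)$, the set $\{y:(y,u,x)\in I\}$ has density at least $\alpha/2$. By (13), there is an $i\in[K]$ for which
$$
W=\{(u,x):(y,u,x)\in I\text{ for all }y\in F_i\}
$$
has density at least $\alpha/(2K)\ge2\varepsilon$ in $G^K\times G'$. Fix this $i$.

A *line* is a subset of $G^K\times G'$ obtained by fixing $x$ and all $u_j$ with $j\ne i$. Call a line *rich* if it contains at least $\varepsilon N$ points of $W$. There are at least $\varepsilon N^{K-1}N'$ rich lines.

The *signature* of a line is $(\pi_x(u_j))_{j\ne i}$. By Proposition 6(i), there are at most $(N\Delta^m)^{K-1}$ signatures. By (10), some signature is therefore shared by at least
$$
\varepsilon\Delta^{-mK}N'\ge3N^{-1/2}N'
$$
rich lines. A line is determined by its signature and its value of $x$, so these lines have distinct values of $x$. Let $X$ be the set of these values. For $x\in X$, let $U_x$ be the set of coordinates $u_i$ of the points of $W$ on the corresponding line. Then $|U_x|\ge\varepsilon N$.

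The product of the factors with $j\neq i$ in (14) is determined by the signature. On all our lines it is thus one and the same function $\Theta(\eta,\omega)$, with values $\pm1$. Hence $E_I$ contains
$$
\chi_y(\eta)\,\chi_x(\xi)\,\chi_{\pi_{h_i(\eta),x}(v)}(\omega_i)\,\Theta(\eta,\omega)
\qquad\text{for all }y\in F_i,\ x\in X,\ v\in U_x .
$$

Take $h,A,A'$ from Proposition 6(ii). By (7), a linear combination over $y\in F_i$ replaces $\chi_y(\eta)$ by $\chi_{y_i}(\eta)1_{\{h_i(\eta)=h\}}$. On the support of this indicator, the third factor equals $\chi_{\pi_{h,x}(v)}(\omega_i)$. Now sum over $x\in A'$ and $v\in\pi_{h,x}^{-1}(A)\subset U_x$. We find that $E_I$ contains
$$
\chi_{y_i}(\eta)\,\Theta(\eta,\omega)\cdot1_{\{h_i(\eta)=h\}}\cdot\Big(\sum_{z\in A}\chi_z(\omega_i)\Big)\cdot\Big(\sum_{x\in A'}\chi_x(\xi)\Big).
$$
The first two factors have modulus one. The last three depend on independent variables, and by (7) their supports have measures $1/m$, $1/t$ and $1/t$. ∎

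**Proof of Theorem 2.** Let $n$ be a large power of two. Let $t$ be the largest power of two with $98\kappa t^2\le\log_2n$, and let $m$ be the largest power of two satisfying (9). Then $t^2\ge c_\alpha\log n$ and $m\ge c_\alpha\log\log n$. By (15), $n_0\le n$.

Take the tensor product of (14) with the Walsh system of size $n/n_0$. If $I$ has density at least $\alpha$, then for some Walsh function $w$ it contains a proportion at least $\alpha$ of the functions $\phi_{y,u,x}\otimes w$. Proposition 7 gives a function $f\otimes w\in E_I$ whose support has measure $1/(mt^2)$. ∎

## 5. The lower bound for all $n$, $k$ and $L$

Say that a Hadamard system has *property $\mathcal P(k,s)$* if, after any deletion of at most $k$ functions, the remaining ones span a nonzero function supported on at most $s$ points. For a system of size $n$, this implies $R(\Phi,I)\ge\sqrt{n/s}$ whenever $|I|\ge n-k$.

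Property $\mathcal P(k,s)$ is preserved by taking the tensor product with a Walsh system $(w_j)$. Indeed, a deletion affects at most $k$ of the families $\{\phi_i\otimes w_j\}_j$. The unaffected families span a function $f\otimes1_{\{0\}}$, where $f\neq0$ is supported on at most $s$ points.

When $k$ is much smaller than $n$, a simpler construction suffices. It makes the obstruction of [BLLMR] for random sets apply to all sets.

**Proposition 8.** *Let $b\ge6$ and $d\ge1$ be integers with $bd\le2^d$. There is a Hadamard system of size $2^{b+5d+4}$ with property $\mathcal P(bd\,2^{b-4},2^b)$.*

*Proof.* Let $G=\mathbb F_2^{b+d}$, $N=|G|$, $t=2^d$, $k=bd\,2^{b-4}$ and $\beta=bd/(4t)\le1/4$. Let $W\subset G$ contain each point independently with probability $2^{-\beta}$. Janson's inequality [J] gives
$$
\mathbb P(W\text{ contains no $d$-flat})\le e^{-1/(2\Gamma)},\qquad
\Gamma=\mathbb E\big[1_{\{A\cap A'\ne\emptyset\}}2^{\beta|A\cap A'|}\big],
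$$
where $A,A'$ are independent uniform $d$-flats.

A nonempty intersection $A\cap A'$ has dimension $i=d-j$, with $0\le j\le\min(b,d)$. A $d$-flat contains $2^j\binom di_2\le4\cdot2^{(i+1)j}$ flats of dimension $i$. By (8), the intersection has dimension $i$ with probability at most
$$
4\cdot2^{-(i+1)(b-j)}\le\frac{4t^2}N\,2^{-(d-j)(b-j)}.
$$
We claim that
$$
\beta2^i=bd\,2^{-j-2}\le(d-j)(b-j)+d .
$$
If $j<\min(b,d)$, then $(d-j)(b-j)\ge bd/(j+1)^2\ge bd\,2^{-j-2}$. If $j=b$, use $b\le2^b$. If $j=d$, use $bd\le2^d$. This proves the claim.

It follows that $\Gamma\le4(d+1)t^3/N\le4t^4/N$. So $W$ contains no $d$-flat with probability at most $\exp(-N/(8t^4))$.

Let $\tau$ be the probability that a uniform $k$-subset of $G$ meets every $d$-flat. The set $G\setminus W$ has expected size at least $\beta N/2=2k$. By Chernoff's bound, it has at least $k$ points with probability at least $1-e^{-k/4}\ge1-t^{-6}$. Conditioning on its size, we get
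$$
\tau\le(1-t^{-6})^{-1}e^{-N/(8t^4)}\le e^{-N/(16t^4)}.
$$

Let $Y=\mathbb F_2^{4d+4}$, so that $|Y|=16t^4$. Choose independent uniform permutations $\sigma_\eta$ of $G$, for $\eta\in Y$. Since $2^N\tau^{|Y|}<1$, we can fix them so that, for every $S\subset G$ with $|S|\le k$, some $\sigma_\eta(S)$ misses a $d$-flat. Define a Hadamard system on $Y\times G$ by
$$
\phi_{y,u}(\eta,\omega)=\chi_y(\eta)\chi_{\sigma_\eta(u)}(\omega).
$$

Delete at most $k$ functions, and let $S$ be the set of their indices $u$. Choose $\eta_0$ and a $d$-flat $A$ disjoint from $\sigma_{\eta_0}(S)$. For $u\notin S$, all the functions $\phi_{y,u}$ remain, and they span $1_{\{\eta=\eta_0\}}\chi_{\sigma_{\eta_0}(u)}(\omega)$. Sum these over $u\in\sigma_{\eta_0}^{-1}(A)$. By (7), the result is supported on exactly $N/t=2^b$ points. ∎

**Proposition 9.** *Let $n$ be a power of two and $1\le k\le3n/4$, and define $\Psi$ by (2). There is a Hadamard system of size $n$ with property $\mathcal P(k,Cn/\Psi)$.*

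*Proof.* Put $M=n/k$ and
$$
s_*=\frac n\Psi=\frac{k/q}{\log(1+k/q)}\ge1 .
$$
By the tensor product remark, it suffices to find a system with property $\mathcal P(k,Cs_*)$ whose size is a power of two at most $n$. Let $B$ be a large absolute constant.

*Case 1: $M\le B(\log2k)^{20}$.* If $k$ is bounded, then so is $n$, and the Walsh system works. Otherwise $q\le C\log\log k$, so $s_*\ge ck/(\log k\log\log k)$. Apply Theorem 2 with $\alpha=1/4$, taking as size the least power of two that is at least $4k/3$.

*Case 2: $M>B(\log2k)^{20}$.* Now $M$ is large, and $d:=\lfloor\frac1{10}\log_2M\rfloor\asymp q$. Let $b\ge6$ be least with $bd\,2^{b-4}\ge k$. By minimality, either $b=6$ or $b2^b\le Ck/q$. Since $z/\log(1+z)$ is increasing, in both cases $2^b\le Cs_*$.

Minimality also gives $2^b\le64k$, so $b\le C\log2k\le CM^{1/20}$. For $B$ large enough, it follows that
$$
bd\le2^d\qquad\text{and}\qquad2^{b+5d+4}\le2^{10}k\sqrt M\le n .
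$$
Proposition 8 now applies. ∎

**Proof of the lower bound in Theorem 1.** Multiply every function of a system by $L1_{[0,L^{-2}]}(\theta)$, where $\theta\in[0,1]$ is a new independent variable. This preserves orthonormality and multiplies each ratio $\|f\|_2/\|f\|_1$ by $L$. So $R(n,k,L)\ge L\,R(n,k,1)$, and we may assume $L=1$. Since $R\ge1$ and $\Psi\le n$, we may also assume $n\ge8$.

Let $n_1$ be the power of two with $n/8<n_1\le n/4$, and let $k_1=\min(k,\lfloor2n_1/3\rfloor)$. Then $n_1\asymp n$ and $k_1\asymp k$, so $\Psi(n_1,k_1)\asymp\Psi(n,k)$. Let $\Phi_1$ be the system of Proposition 9 for $(n_1,k_1)$.

Take $\lceil n/n_1\rceil$ copies of $\Phi_1$, each multiplied by its own new independent random sign. Discard functions from the last copy until $n$ remain. This is an orthonormal system with values $\pm1$, and its complete copies contain at least $3n/4$ functions.

If at most $k\le n/2$ functions are deleted, some complete copy loses at most $k_1$ of them. The remaining functions of that copy span an $f$ with
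$$
\frac{\|f\|_2}{\|f\|_1}\ge c\sqrt{\Psi(n_1,k_1)}\ge c\sqrt{\Psi(n,k)}. \qquad∎
$$

**Remark (compressed sensing).** Proposition 9 gives an $n\times n$ Hadamard matrix in which *every* set of $k$ rows annihilates a nonzero $Cs$-sparse vector, where $s=n/\Psi$. For $k\ge q$ we have $k\asymp s\log(2s)\log(2n/s)$. This is the order of the number of random rows shown in [BIK2] to suffice for the restricted isometry property. For general Hadamard matrices, therefore, no method of choosing rows improves on that order.
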